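\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\eps}{\epsilon}
\newcommand{\mst}{\mathrm{mst}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\cT}{\mathcal T}
\newcommand{\rin}{\mathrm{in}}
\newcommand{\rout}{\mathrm{out}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }

\title{From Hierarchical Covers to Approximation Schemes:\\
Survivable Network Design in Doubling Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{survivable network design problem}, each point $v$ of a metric has a requirement
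$r(v)\in\{0,\ldots,k\}$. The goal is a lightest graph in which every two points $u,v$ are joined by
$\min\{r(u),r(v)\}$ internally vertex-disjoint paths. Polynomial-time approximation schemes were known
in Euclidean spaces when all requirements are equal or $k\le 2$, and in doubling metrics when $k=1$.

We give a deterministic polynomial-time approximation scheme for every constant $k$ and every constant
doubling dimension. To our knowledge the result is new even in the Euclidean plane, where it removes
the restriction $k\le2$ from the ICALP'02 scheme of Czumaj, Lingas and Zhao.

Our starting point is Solomon's idea of replacing each net point by a set of nearby \emph{surrogates},
which he introduced for fault-tolerant spanners. A spanner may join two surrogate sets by many edges,
whereas an approximation scheme can afford only one. We prove that one well-chosen edge suffices. We
then split the input into instances whose near-optimal solutions have bounded treewidth.
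\end{abstract}

\section{Introduction}

\head{1.1 Euclidean Networks.}
Let $(X,\delta)$ be an $n$-point metric in which each point $v$ has an integer \emph{requirement}
$0\le r(v)\le k$. A simple graph $G$ on $X$ is \emph{feasible} if every two points $u,v$ are joined in
$G$ by $\min\{r(u),r(v)\}$ internally vertex-disjoint paths. Its \emph{weight} $\omega(G)$ is the total
length of its edges. The \emph{survivable network design problem} \cite{GMS95} asks for a feasible graph
of minimum weight. Points with a positive requirement are \emph{terminals}. The others are \emph{Steiner
points}, and may be left isolated. Special cases include Steiner tree ($k=1$), $k$-connected spanning
subgraph ($r\equiv k$), and subset $k$-connectivity ($r(v)\in\{0,k\}$).

After the polynomial-time approximation schemes (PTASs) of Arora \cite{Aro98} and Mitchell \cite{Mit99}
for Euclidean TSP, Czumaj and Lingas \cite{CL99,CL00} gave a PTAS for $k$-connected spanning subgraph in
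$\mathbb R^d$, for constant $k$ and $d$. In ICALP'02, Czumaj, Lingas and Zhao \cite{CLZ02} treated
non-uniform requirements. Their PTAS handles requirements in $\{0,1,2\}$. It handles larger constants
only in the variant where paths need to be edge-disjoint and parallel edges may be bought. As far as we
know, the following question has remained open, even for $d=2$ and requirements in $\{0,3\}$.

\begin{question}
Does survivable network design in $\mathbb R^d$ admit a PTAS for all constants $k$ and $d$?
\end{question}

\head{1.2 Doubling Metrics.}
A metric has \emph{doubling dimension} at most $d$ if each ball can be covered by $2^d$ balls of half its
radius \cite{GKL03}. Finite subsets of $\mathbb R^d$ have doubling dimension $O(d)$. For constant
dimension, Talwar \cite{Tal04} gave a quasi-polynomial scheme for TSP, and Bartal, Gottlieb and
Krauthgamer \cite{BGK12} gave a PTAS. Chan, Hu and Jiang \cite{CHJ16} obtained a PTAS for Steiner forest,
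and hence for Steiner tree. Bartal and Gottlieb \cite{BG21} brought the running time for these two
problems down to near-linear. None of these works deals with vertex failures, and we know of no PTAS in
doubling metrics even for $r\equiv3$.

\begin{question}
Does survivable network design admit a PTAS for every constant $k$ in metrics of constant doubling
dimension? (A positive answer would also answer Question 1.)
\end{question}

\head{Our Results.}
We answer both questions in the affirmative. Table \ref{tab} compares our result with earlier ones.

\begin{theorem}\label{main}
For all constants $k$, $d$ and $\eps>0$ there is a deterministic polynomial-time algorithm that, given a
metric of doubling dimension at most $d$ and requirements in $\{0,\ldots,k\}$, returns a feasible graph
of weight at most $1+\eps$ times the optimum, if a feasible graph exists.
\end{theorem}

The same guarantee follows for edge-disjoint paths with parallel edges (Corollary \ref{multi}).

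\begin{table}[t]
\centering\small
\begin{tabular}{|c|c|c|c|}
\hline
Reference & Requirements & Ratio & Metric\\ \hline
\cite{KN03} & $r\equiv k$ & $2+(k-1)/n$ & general\\ \hline
\cite{CV07} & $\{0,k\}$ & $O(1)$ & general\\ \hline
\cite{CL99,CL00} & $r\equiv k$ & $1+\eps$ & Euclidean\\ \hline
\cite{CLZ02} & $\{0,1,2\}$ & $1+\eps$ & Euclidean\\ \hline
\cite{CHJ16,BG21} & $\{0,1\}$ & $1+\eps$ & doubling\\ \hline\hline
{\bf New} & {\boldmath$\{0,1,\ldots,k\}$} & {\boldmath$1+\eps$} & {\bf doubling}\\ \hline
\end{tabular}
\caption{\small Polynomial-time approximations for vertex-disjoint paths. In the rows with ratio
$1+\eps$, both $k$ and the dimension are constants.}\label{tab}
\end{table}

\head{1.3 Our and Previous Techniques.}
Schemes for doubling metrics begin by moving the ends of every long edge to points of a coarse net
\cite{BGK12}. For vertex connectivity this step fails, since a net point that collects many edges may
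become a cut vertex. Solomon \cite{Sol14} met the same obstacle in fault-tolerant spanners. He represents
a net point by a set of surrogates taken from a ball around it, and not only from its descendants in a
net-tree. This turns the hierarchical partition into a \emph{hierarchical cover}. We adopt this idea:
at every scale, each point either is a surrogate or has many surrogates nearby, and nearby points share
their surrogates.

In \cite{Sol14} an edge is replaced by a clique or a matching between two surrogate sets. This multiplies
its weight by at least $k$, which we cannot afford. We show that if the surrogates form a clique and there
are $(k+1)4^k$ of them, then a \emph{single} edge to a suitable surrogate preserves all pairwise
connectivities up to $k$. The proof uses important separators \cite{Mar06,CLL09}. The rest of the scheme
has three ingredients.

\noindent\emph{Sparse instances.} As in \cite{BGK12}, we repeatedly cut off a smallest ball whose
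terminals have a heavy spanning tree. The two resulting instances share the $k$ most demanding terminals
of the ball.

\noindent\emph{Steiner points.} A dynamic program must not count the same Steiner point twice, so we need
to control where Steiner points are used. We show that a minimal solution has few branchings in any ball
that is far from the terminals. The proof is a replacement argument of the kind used in kernelization
\cite{BFL16}. Xu and Han \cite{XH} proved a related bound on the number of hubs in minimal networks.

\noindent\emph{Treewidth.} The solution of a sparse instance has weight $O(s)$ in every ball of radius
$s$. Unweighted graphs with such linear growth have bounded treewidth \cite{CDG23}, and we prove a similar
bound here. The solution is unknown, so we cannot compute its tree decomposition. Instead we compute a
linear order of $X$, and prove that the treewidth stays bounded when the path through $X$ in this order
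is added. Only polynomially many subproblems then need to be considered.

\head{1.4 Related Results and Limitations.}
Some restriction on the metric is necessary, since $k$-connected spanning subgraph has no PTAS in
Euclidean spaces of logarithmic dimension unless $\mathrm{P}=\mathrm{NP}$ \cite{CL99}. For arbitrary
edge costs, Belgi and Nutov \cite{BN26} recently gave a constant ratio for that problem. The exponent of
our running time depends on $k$, $d$ and $\eps$ and is very large, so the earlier schemes are much faster
where they apply. We do not treat non-constant $k$, or requirements that are specified separately for
each pair of points.

\head{1.5 Organization.}
Section \ref{s:pre} sets up notation and the patching operation. Section \ref{s:sur} introduces the
surrogates, and Section \ref{s:sparse} reduces the problem to sparse instances. Sections
\ref{s:steiner} and \ref{s:tw} analyze the solutions of such instances. Section \ref{s:time} gives the
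dynamic program and completes the proof.

\section{Preliminaries}\label{s:pre}

Fix $k$, $d$ and $0<\eps\le1/4$. The letter $c$ stands for a positive constant, computable from $k,d,\eps$,
whose value may change between occurrences. If $n\le k$ we use exhaustive search, so assume $n>k$. Then
the complete graph is feasible. The metric stays fixed, and an \emph{instance} is a requirement function
$r$. We write $T$ for its terminal set and $\opt(r)$ for its optimum. To \emph{restrict} $r$ to a set is
to replace it by $0$ outside that set. Balls $B(x,s)$ are closed, and $\mst(Y)$ is the weight of a minimum
spanning tree of $Y$. The following facts are standard.

\begin{fact}\label{pack}
(1) For $0<\sigma\le R$, a ball of radius $R$ is covered by $(2R/\sigma)^d$ balls of radius $\sigma$. Hence
any subset $Y$ of it satisfies $\mst(Y)\le2\sigma|Y|+2R(2R/\sigma)^d$.
(2) A connected graph that contains $Y$ has weight at least $\mst(Y)/2$. In particular,
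$\mst(Y)\le2\mst(Y')$ for $Y\subseteq Y'$.
\end{fact}

\head{Cuts.}
An \emph{element} is a vertex or an edge. By Menger's theorem, the maximum number $\kappa_G(u,v)$ of
internally disjoint $u$--$v$ paths equals the least number of elements, other than $u$ and $v$, whose
removal separates $u$ from $v$. Equivalently, it is the minimum of $|Z|+e(A,B)$ over the partitions
$(A,Z,B)$ of the vertices with $u\in A$ and $v\in B$. Here $e(A,B)$ counts the edges between $A$ and $B$.
A graph $G'$ \emph{dominates} $G$ if $\kappa_{G'}(u,v)\ge\min\{k,\kappa_G(u,v)\}$ for all $u\ne v$.

\head{Gates and Patches.}
The \emph{gates} of a set $U$ in $G$ are the points of $U$ with a neighbor outside $U$. For $|Y|>k$, take
a tour of $Y$ of length at most $2\mst(Y)$ and join each point to the next $k$ points on the tour. The
resulting \emph{patch} $P(Y)$ is $k$-connected, so it stays connected when fewer than $k$ elements are
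removed. Its weight is at most $2k^2\mst(Y)$.

\begin{lemma}[Patching Repairs Both Sides]\label{patch}
Let $G$ be feasible and $U\subseteq X$. Let $G_\rin$ consist of the edges of $G$ with both ends in $U$,
and $G_\rout$ of the other edges. Let $Y$ contain the gates of $U$, with $|Y|>k$. Then:
(1) $G_\rin\cup P(Y)$ is feasible for the restriction of $r$ to any subset of $U$.
(2) $G_\rout\cup P(Y)$ is feasible for the restriction of $r$ to any set $T'$ with $T'\cap U\subseteq Y$.
\end{lemma}
\begin{proof}
Let $u,v$ be terminals of the restricted instance, and let $F$ be a set of fewer than $\min\{r(u),r(v)\}$
other elements. Take a $u$--$v$ path in $G-F$. In case (1), every maximal subpath in $G_\rout$ has gates
at both ends. In case (2), every maximal subpath in $G_\rin$ has both ends in $Y$. Replace these subpaths
by paths in $P(Y)-F$.
\end{proof}

\section{Surrogates}\label{s:sur}

In this section we show that long edges can be attached to few points, at a small loss in weight. The
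structures defined here are used only in the analysis.

\subsection{The Hierarchical Cover}

Let $p=(k+1)4^k$ and $\eta=\eps/(12(p+1)^2)$. We build sets $N_i\subseteq X$ for decreasing integers $i$,
starting from an empty set at a level where $2^i$ exceeds the diameter. To build $N_i$, start with
$N_{i+1}$, scan $X$, and add a point whenever fewer than $p$ points of the current set lie within distance
$2^i$ of it. Then:
\begin{itemize}
\item[(N1)] $N_{i+1}\subseteq N_i$.
\item[(N2)] Every $v\notin N_i$ has $p$ points of $N_i$ within distance $2^i$. They form its
\emph{surrogate set} $S(v,i)$.
\item[(N3)] A set of diameter at most $2^i$ contains at most $p$ points of $N_i$. (Consider the last of
these points to be added.)
\end{itemize}
The \emph{level} of an edge $uv$ is $\lfloor\log_2(\eta\,\delta(u,v))\rfloor$. An edge of level $i$ is
\emph{tame} if both its ends lie in $N_i$. A graph is tame if all its edges are.

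\subsection{A Key Lemma and Its Corollary}

A \emph{$b$--$t$ separator} is a set of vertices, other than $b$ and $t$, that meets all $b$--$t$ paths.
Its \emph{reach} is the component of $b$ after its removal. We use the bound on important separators in
the following form; see also \cite[Chapter 8]{CFK15}.

\begin{theorem}[\cite{Mar06,CLL09}]\label{imp}
For any vertices $b,t$ of a graph there is a family of at most $4^k$ $b$--$t$ separators, each of size at
most $k$, such that the reach of every $b$--$t$ separator of size at most $k$ is contained in the reach
of some member of the family.
\end{theorem}

\begin{lemma}[Some Surrogate Will Do]\label{key}
Let $ab$ be an edge of a graph $G$, and let $S$ be a set of $p$ points that contains neither $a$ nor $b$.
Let $G_0$ be obtained from $G$ by deleting $ab$ and adding a clique on $S\cup\{a\}$. Then $G$ is dominated
by $G_0$, or by $G_0+xb$ for some $x\in S$ that is not adjacent to $b$ in $G_0$.
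\end{lemma}
\begin{proof}
A set $F$ of fewer than $k$ elements of $G_0$ is a \emph{fence} if $b\notin F$ and the component $C_F$ of
$b$ in $G_0-F$ misses $S$. A point $x\in S$ is \emph{blocked} if, for some fence $F$, an edge of $G_0$
outside $F$ joins $x$ to $C_F$.

We first count the blocked points. Subdivide all edges of $G_0$, and then add a vertex $t$ adjacent to all
of $S$. Every fence becomes a $b$--$t$ separator. A blocked point is adjacent to $t$ and to the reach of a
fence, so it belongs to one of the separators of Theorem \ref{imp}. Hence at most $k4^k$ points are
blocked.

If there is no fence, put $G'=G_0$. Otherwise $b$ has fewer than $k$ neighbors in $S$, because a fence
contains each such neighbor or the edge to it. Since $p>k4^k+k$, some $x\in S$ is neither blocked nor
adjacent to $b$. Put $G'=G_0+xb$.

Suppose that a set $F$ of fewer than $k$ elements separates $u$ from $v$ in $G'$. We must separate them
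in $G$ with at most $|F|$ elements. If $F$ itself does not do so, then a $u$--$v$ path in $G-F$ uses $ab$.
So we may assume that, in $G_0-F$, the point $u$ is connected to $a$ and $v$ is connected to $b$. The
clique on $S\cup\{a\}$ stays connected after the removal of $F$. Thus the component $C$ of $b$ in $G'-F$
contains $v$ and misses both $u$ and $S$. In particular a fence exists, $G'=G_0+xb$, and $F$ contains $x$
or $xb$. Moreover, $F\setminus\{xb\}$ is a fence with component $C$.

If $xb\in F$, replace $xb$ by $ab$ in $F$. Otherwise $x\in F$. As $x$ is not blocked, all edges of $G_0$
between $C$ and $x$ are in $F$, and we replace $x$ by $ab$. In both cases every edge of $G$ that leaves
$C$ belongs to the new set or ends at one of its points. So the new set separates $u$ from $v$ in $G$.
\end{proof}

\begin{corollary}[Every Graph Can Be Tamed]\label{tame}
If $G=G_1\cup G_2$ and $G_1$ is tame, then $G$ is dominated by a tame graph of weight at most
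$\omega(G_1)+(1+\eps)\omega(G_2)$.
\end{corollary}
\begin{proof}
Let $ab$ be a longest edge that is not tame, with length $\ell$ and level $i$. If $a\notin N_{i+1}$, apply
Lemma \ref{key} with $S=S(a,i+1)$. The edge disappears, or its end $a$ moves by at most
$2^{i+1}\le2\eta\ell$. If it has not disappeared, treat its end $b$ in the same way. The resulting edge,
if any, has both ends in $N_{i+1}$ and length at most $(1+4\eta)\ell\le2\ell$. So it is tame. The two
cliques add at most $(p+1)^2$ edges, each of length at most $4\eta\ell<\ell$. Hence repeating this step
ends with a tame graph that dominates $G$.

Charge each tame edge its length, and each other edge $1+\eps$ times its length. A step does not increase
the total charge, because $1+4\eta+8(p+1)^2\eta\le1+\eps$.
\end{proof}

Let $\opt^*(r)$ be the least weight of a tame feasible graph. Corollary \ref{tame} gives
\begin{equation}\label{star}
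\opt^*(r)\le(1+\eps)\opt(r).
\end{equation}

The \emph{load} $L(x,s)$ of a graph is the total length of its edges that have length at most $s$ and an
end in $B(x,s)$.

\begin{observation}[Small Load Means Few Gates]\label{gates}
Let $G$ be tame, and suppose that $L(y,s)\le\Lambda s$ for all $y\in X$. Then for every $x$:
\begin{itemize}
\item[(1)] At most $c$ points of $B(x,4s)$ are ends of edges longer than $s$.
\item[(2)] The edges of length at most $s$ with an end in $B(x,4s)$ have total length at most
$4^d\Lambda s$.
\item[(3)] If $h$ is uniform in a subinterval of $[0,4s]$ of length $\sigma$, then the expected number of
gates of $B(x,h)$ is at most $c+4^d\Lambda s/\sigma$.
\end{itemize}
\end{observation}
\begin{proof}
The points in (1) lie in $N_i$ for $i=\lfloor\log_2(\eta s)\rfloor$, so (N3) and Fact \ref{pack} apply.
For (2), cover $B(x,4s)$ by $4^d$ balls of radius $s$. For (3), an edge of length $\ell$ has exactly one
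end in $B(x,h)$ with probability at most $\ell/\sigma$.
\end{proof}

\section{Sparse Instances}\label{s:sparse}

An instance is \emph{$Q$-sparse} if $\mst(T\cap B(x,s))\le Qs$ for all $x\in X$ and $s>0$. In this
section the constants $c$ do not depend on $Q$, nor on the parameter $J$ below.

\subsection{Load Analysis}

\begin{lemma}[Sparse Terminals Give Small Load]\label{load}
Let $Q\ge1$, and suppose that $\mst(T\cap B(x,t))\le Qt$ for all $x$ and all $t\le3s_0$. Then a lightest
tame feasible graph $G$ satisfies $L(x,s)\le cQs$ for all $x$ and all $s\le s_0$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the supremum of $L(x,s)/s$ over all $x$ and $s\le s_0$. It is finite. Choose $x$ and $s$
with $L(x,s)\ge\Lambda s/2$. By Observation \ref{gates}, there is $h\in[2s,3s]$ such that $U=B(x,h)$ has
at most $c+4^d\Lambda$ gates. Every edge counted by $L(x,s)$ has both ends in $U$. If $|U|\le k$, then
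$\Lambda\le2k^2$ and we are done.

Otherwise let $Y$ consist of the gates of $U$, the terminals in $U$, and any $k+1$ points of $U$. Replace
the edges inside $U$ by $P(Y)$. The result is feasible by Lemma \ref{patch}(2), and we tame it by
Corollary \ref{tame}. Since $G$ is lightest,
\[
\Lambda s/2\le L(x,s)\le2\omega(P(Y))\le4k^2\mst(Y).
\]
Apply Fact \ref{pack}(1) to $Y\setminus T$ with $\sigma=s/(32k^24^d)$. This gives
$\mst(Y)\le3Qs+2\sigma4^d\Lambda+cs$. Hence $\Lambda/2\le12k^2Q+\Lambda/4+c$, and so $\Lambda\le cQ$.
\end{proof}

\subsection{The Splitting Step}

Let $J$ and $Q\ge2k+16$ be constants, to be fixed below, and put $Q'=2\cdot8^dQ$. Suppose that $r$ is not
$Q$-sparse. Choose a ball $B(x,s)$ of least radius with $\mst(T\cap B(x,s))>Qs$. Its radius is the distance
from $x$ to a terminal, so it can be found in polynomial time. It contains more than $Q/2>k$ terminals.
A ball of radius at most $3s$ is covered by $8^d$ balls of radius $s/2$, whose spanning trees can be joined
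by edges of length at most $8s$. By the choice of $s$ and Fact \ref{pack}(2),
\begin{equation}\label{local}
\mst(T\cap B(y,t))\le Q't\qquad\text{for all $y\in X$ and $t\le3s$}.
\end{equation}

Put $h_j=(1+j/J)s$. For $0\le j<J$, the $j$th \emph{ring} consists of the terminals whose distance from
$x$ lies in $(h_j,h_{j+1}]$. Let $T^\circ$ be a ring with the lightest spanning tree, and let $j$ be its
index. Put $T_\rin=T\cap B(x,h_j)$, and let $K$ consist of $k$ points of $T_\rin$ with the largest
requirements. We split $r$ into its restriction $r_\rin$ to $T_\rin$ and its restriction $r_\rout$ to
$(T\setminus T_\rin)\cup K$.

\begin{lemma}[Splitting Is Almost Free]\label{split}
For suitable constants $J$ and $Q$:
\begin{itemize}
\item[(1)] The instance $r_\rin$ is $2Q'$-sparse, and $r_\rout$ has fewer terminals than $r$.
\item[(2)] The union of feasible graphs for $r_\rin$ and $r_\rout$ is feasible for $r$.
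\item[(3)] $\opt^*(r_\rout)+(1-\eps)\opt^*(r_\rin)\le\opt^*(r)$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) For radii $t\le3s$ use (\ref{local}) and Fact \ref{pack}(2). For larger $t$, any subset of $T_\rin$
has a spanning tree of weight at most $2\mst(T\cap B(x,2s))\le4Q's\le2Q't$. Also $|T_\rin|>k=|K|$.

(2) Only pairs $u\in T_\rin\setminus K$ and $v\in T\setminus T_\rin$ need an argument. Let $F$ be a set of
fewer than $\min\{r(u),r(v)\}$ other elements. Some $z\in K$ is not in $F$, and $r(z)\ge r(u)$. So after
the removal of $F$, the first graph connects $u$ to $z$ and the second connects $z$ to $v$.

(3) Put $\sigma=s/J$. By (\ref{local}), the set $T\cap B(x,2s)$ has a tour of length at most $4Q's$. Divide
its points greedily into at most $4Q'J+1$ subpaths, each of length at most $\sigma$. A subpath meets at most
two rings, so some ring meets at most $10Q'$ subpaths. Connect these subpaths using Fact \ref{pack}(1) with
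this $\sigma$. By the choice of $T^\circ$ we get $\mst(T^\circ)\le c(Q/J+J^d)s$.

Let $G$ be a lightest tame feasible graph. By (\ref{local}), Lemma \ref{load} and Observation \ref{gates},
there is $h\in[h_j,h_{j+1}]$ such that $U=B(x,h)$ has at most $cQJ$ gates. Fact \ref{pack}(1), applied with
radius $s/J^2$ for the small balls, shows that the gates have a spanning tree of weight at most
$c(Q/J+J^{2d})s$.

Let $Y$ consist of the gates, $T^\circ$, $K$, and one more point of $T_\rin$. Then $T_\rin\subseteq U$, and
every terminal of $r_\rout$ in $U$ belongs to $Y$. By Lemma \ref{patch}, the graphs $G_\rin\cup P(Y)$ and
$G_\rout\cup P(Y)$ are feasible for $r_\rin$ and $r_\rout$. Taming them gives
\[
\opt^*(r_\rin)+\opt^*(r_\rout)\le\omega(G)+4\omega(P(Y))\le\opt^*(r)+c_1(Q/J+J^{2d})s,
\]
where $c_1$ depends only on $k,d,\eps$. Fix $J=\lceil8c_1/\eps\rceil$ and $Q=\max\{J^{2d+1},2k+16\}$. The
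last term is then at most $\eps Qs/4$. Finally, Fact \ref{pack}(2) gives
$\opt^*(r_\rin)\ge\mst(T_\rin)/2\ge Qs/4$.
\end{proof}

\section{Steiner Points}\label{s:steiner}

From here on $Q$ and $J$ are fixed, and the constants $c$ may depend on them. In this section and the
next, the instance is $2Q'$-sparse and has at least two terminals, and $G$ is a lightest tame feasible
graph with its isolated points removed. No edge can be deleted from $G$ without losing feasibility. By
Lemma \ref{load}, we have $L(x,s)\le cs$ for all $x$ and $s$.

A \emph{branch point} is a Steiner point of degree at least $3$ in $G$.

\begin{lemma}[Few Gates, Few Branch Points]\label{pump}
Let $Y$ be a set of Steiner points of $G$, and let $\Gamma$ be a set of at most $g$ points outside $Y$ that
contains all neighbors of $Y$ outside $Y$. Let $H$ be the graph on $Y\cup\Gamma$ formed by the edges with
an end in $Y$. Then $H$ has maximum degree at most $2k3^g$, and the number of branch points in $Y$ is
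bounded by a computable function of $k$ and $g$.
\end{lemma}
\begin{proof}
Consider a graph whose vertices are divided into an interior and a labeled boundary. For a partition
$\pi=(A_0,Z_0,B_0)$ of the boundary, let $\mu(\pi)$ be the least value, over all extensions $(A,Z,B)$ of
$\pi$ to the interior, of $e(A,B)$ plus the number of interior vertices in $Z$. The \emph{signature} of the
graph is the function $\min\{k,\mu(\cdot)\}$. Suppose that such a graph is attached to a larger graph
along its boundary and has no terminal in its interior. By the cut formula of Section \ref{s:pre},
replacing it by another terminal-free interior with the same signature does not change
$\min\{k,\kappa(u,v)\}$ for any terminals $u,v$.

View $H$ as having interior $Y$ and boundary $\Gamma$. Deleting any edge of $H$ must change the signature.
So each edge is \emph{critical} for some $\pi$ with $\mu(\pi)\le k$, meaning that it joins $A$ to $B$ in
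an optimal extension of $\pi$. For each such $\pi$, Menger's theorem gives $\mu(\pi)$ paths from $A_0$ to
$B_0$ whose inner vertices are in $Y$, and which share no edges and no inner vertices. These paths contain
all edges critical for $\pi$. Hence $H$ is a union of at most $k3^g$ paths, which gives the degree bound.

Suppose that $Y$ has more than $2Nk3^g$ branch points, where $N>(k+1)^{3^{g+k}}$. Each of them is an end of
a critical edge. So, for some $\pi$, one of its paths $P$ has more than $2N$ branch points that are ends of
edges of $P$ critical for $\pi$. Using every second one, we find such edges $e_1,\ldots,e_N$, in this order
along $P$, with a branch point between any two consecutive ones.

Subdivide every edge of $H$. Each $e_i$ now has its midpoint in a minimum set of interior vertices that
separates $A_0$ from $B_0$ in $H-Z_0$. Such a set has exactly one vertex on each of the $\mu(\pi)$ paths. It
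is standard that, given several such sets, the last of their vertices on each path again form such a set.
So we may choose separating sets $C_1,\ldots,C_N$ that move monotonically along all the paths, with $C_i$
containing the midpoint of $e_i$.

Let $R_i$ be the set of vertices reachable from $A_0$ in $H-Z_0-C_i$. Then
$R_1\subseteq\cdots\subseteq R_N$, and each path lies in $R_i$ exactly until it reaches $C_i$. Let $H_i$
consist of the edges of $H$ with an end in $R_i$. Its interior is $R_i\setminus A_0$ and its boundary is
$A_0\cup Z_0\cup C_i$, where the vertices of $C_i$ are labeled by their paths. By the choice of $N$, some
$H_i$ and $H_j$ with $i<j$ have the same signature. Replacing $H_j$ by a copy of $H_i$ in the subdivided
graph $G$ gives a graph $G'$ that meets all requirements.

Now let $G''$ be obtained from the subdivided $G$ by deleting the edges of $H_j\setminus H_i$ that are not
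on the $\mu(\pi)$ paths. Up to isolated vertices, $G'$ arises from $G''$ by contracting the segments of
these paths between $C_i$ and $C_j$. The segments are disjoint and contain no terminals. So internally
disjoint paths between terminals lift from $G'$ to $G''$, and $G''$ meets all requirements too. However,
a branch point on $P$ between $e_i$ and $e_j$ has all its edges in $H_j\setminus H_i$, and only two of them
are on the paths. Thus an edge of $G$ is dispensable, a contradiction.
\end{proof}

A \emph{thread} is a maximal path in $G$ that has at least one inner vertex and whose inner vertices are all
Steiner points of degree $2$. By the minimality of $G$, every Steiner point of $G$ is a branch point or
lies inside a thread, and the two ends of a thread are distinct. Let $W$ consist of the terminals, the
branch points, and one inner point of every thread. Shortcut each thread to two edges through its chosen
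point. The result is a simple feasible graph $\hat G$ on $W$ of weight at most $\opt^*(r)$.

Write $\rho(y)=\delta(y,T)$ for the distance from $y$ to the nearest terminal.

\begin{corollary}[Steiner Points Are Spread Out]\label{spread}
(1) Every ball $B(y,\rho(y)/3)$ contains at most $c$ points of $W$.
(2) For all $x$ and $s$, the sum of $\rho(y)$ over the points $y\in W\cap B(x,3s)$ with $\rho(y)\le s$ is at
most $cs$.
\end{corollary}
\begin{proof}
(1) We may assume $\rho(y)>0$. By Observation \ref{gates}, some ball $U=B(y,h)$ with
$\rho(y)/3\le h\le2\rho(y)/3$ has at most $c$ gates. It contains no terminal. Apply Lemma \ref{pump} with
$\Gamma$ the set of gates and $Y$ the set of the other points of $G$ in $U$. Then $Y$ has at most $c$ branch
points. A thread with an inner point in $Y$ contains an edge of $H$ incident to a gate or to a branch point
in $Y$. There are at most $c$ such edges, and hence at most $c$ such threads.

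(2) For each Steiner point $y$ in the sum, follow a path of $G$ from $y$ towards a terminal until it leaves
$B(y,\rho(y)/4)$. Assign the traversed edges to $y$. They have total length at least $\rho(y)/4$, and each
has an end in $B(y,\rho(y)/4)\subseteq B(x,4s)$. If $z\in B(y,\rho(y)/4)$, then $y\in B(z,\rho(z)/3)$. So
by (1), any point $z$ lies in at most $c$ of these balls.

By Observation \ref{gates}(1), at most $c$ points $y$ are therefore assigned an edge longer than $s$, and
they contribute at most $cs$. Every edge is assigned at most $c$ times, so the other points contribute at
most $cs$ by Observation \ref{gates}(2).
\end{proof}

\section{Treewidth}\label{s:tw}

We now define a linear order of $X$ that depends only on the metric and on $T$.

Build nested sets $M_i\subseteq T$ in the same way as the sets $N_i$, with $T$ in place of $X$ and $1$ in
place of $p$. For a terminal $t$ and $\ell>0$, let $\pi_\ell(t)$ be its nearest point in $M_i$, where
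$i=\lfloor\log_2(\ell/4)\rfloor$. Thus $\delta(t,\pi_\ell(t))\le\ell/4$. The graph $\cT$ on $X$ has two
kinds of edges.
\begin{itemize}
\item For each edge $uv$ of a minimum spanning tree of $T$, of length $\ell$, it has the edge
$\pi_\ell(u)\pi_\ell(v)$. The length of this edge lies in $[\ell/2,3\ell/2]$.
\item For each Steiner point $y\in X$, with nearest terminal $t$, it has the edge from $y$ to
$\pi_{\rho(y)}(t)$. The length of this edge lies in $[\rho(y),5\rho(y)/4]$.
\end{itemize}
When Kruskal's algorithm adds $uv$, it has already connected $u$ to $\pi_\ell(u)$ and $v$ to $\pi_\ell(v)$.
By induction, the edges of the first kind form a spanning tree of $T$. So $\cT$ is a tree in which the
Steiner points are leaves. Root it at a terminal, and sort the children of each vertex by increasing edge
length. Let $\prec$ be the preorder. For $Y\subseteq X$, let $\Pi(Y)$ be the path through $Y$ in this order.

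\begin{theorem}\label{tw}
The graph $\hat G\cup\Pi(X)$ has treewidth at most a constant $w$ that is computable from $k,d,\eps$.
\end{theorem}

For the proof we work with the subtree $\cT[W]$, whose preorder is the restriction of $\prec$. Fix $x$ and
$s$, and call an edge \emph{short} if its length is at most $s$, and \emph{long} otherwise.

\begin{claim}[The Tree Has Small Load]\label{treeload}
At most $c$ points of $B(x,2s)$ are ends of long edges of $\cT[W]$. The short edges of $\cT[W]$ with an end
in $B(x,2s)$ have total length at most $cs$.
\end{claim}
\begin{proof}
A terminal that is an end of a long edge lies in some $M_i$ with $2^i>s/12$. Such terminals are more than
$s/12$ apart. A Steiner point $y$ that is an end of a long edge has $\rho(y)>4s/5$. By Corollary
\ref{spread}(1), a ball of radius $s/8$ contains at most $c$ such points of $W$. The first assertion now
follows from Fact \ref{pack}.

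The short edges of the first kind come from edges of the minimum spanning tree that lie inside $B(x,5s)$.
These belong to a minimum spanning tree of $T\cap B(x,5s)$, which has weight at most $cs$ by sparsity. The
short edges of the second kind are bounded by Corollary \ref{spread}(2).
\end{proof}

\begin{claim}[A Ball Consists of Few Runs]\label{runs}
Let $U=B(x,h)$ with $h\le2s$, and suppose that $m$ short edges of $\cT[W]$ have exactly one end in $U$.
Then $W\cap U$ consists of at most $c+2m$ maximal runs of consecutive points of $\Pi(W)$.
\end{claim}
\begin{proof}
Let $v$ be the first point of a run, other than the root. Let $u$ be its parent and $v^-\notin U$ its
predecessor on $\Pi(W)$. There are at most $c$ choices of $v$ for which $uv$ is long. There are at most $m$
choices for which $uv$ is short and $u\notin U$.

In the remaining case $u\in U$ and $uv$ is short. Then $v^-$ is the last descendant of the sibling $v'$
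that precedes $v$, and $uv'$ is short as well. The tree path from $u$ down to $v^-$ has an edge $zz'$ with
$z\in U$ and $z'\notin U$. This edge determines $v$, which is the point following the last descendant of
$z'$. If $zz'$ is long, then it is not $uv'$, so $z'$ is the last child of $z$. By Claim \ref{treeload}
there are at most $c$ such long edges, and there are at most $m$ short ones.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tw}]
Let $G^+=G\cup\Pi(W)$. Choose $h$ uniformly in $[s,2s]$. By Claim \ref{treeload}, the expected value of $m$
in Claim \ref{runs} is at most $c$. Each run contributes at most two gates in $\Pi(W)$. Together with
Observation \ref{gates}, this gives a constant $g\ge1$ with the following property. For all $x$ and $s$,
some ball $B(x,h)$ with $s\le h\le2s$ has at most $g$ gates in $G^+$.

Next we find balanced separators by a ring argument, as in \cite{HM06}. Put $\alpha=1/(4^d+1)$ and
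$q=\lfloor g/\alpha\rfloor+1$. Given a set $D$ of $q$ vertices, take a ball $B(x,s)$ of least radius that
contains at least $\alpha q$ of them. Then $s>0$. The ball $B(x,2s)$ is covered by $4^d$ balls of radius
$s/2$, so it contains fewer than $(1-\alpha)q$ points of $D$. Hence there is a set $Z$ of at most $g$ gates
such that every component of $G^+-Z$ contains at most $(1-\alpha)q$ points of $D$.

The usual recursion now gives a tree decomposition of $G^+$ of width less than $q+g$. Suppose that a
connected set $C$ has fewer than $q$ neighbors. Extend them by points of $C$ to a set $D$ of size $q$; if
$C$ is too small for this, use a single bag. Take the bag $D\cup(Z\cap C)$, with $Z$ as above. Each
remaining component of $C$ has at most $(1-\alpha)q+g<q$ neighbors, all in this bag, and we recurse on it.

Finally, $\hat G\cup\Pi(W)$ is a minor of $G^+$. Adding the points of $X\setminus W$ requires only
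subdividing edges of $\Pi(W)$, or parallel copies of them, and extending its ends. This does not raise the
treewidth beyond the maximum of its old value and $2$.
\end{proof}

\section{Running Time}\label{s:time}

\begin{lemma}[An Order Is Enough]\label{dp}
Given the order $\prec$, one can find in time $f(k,w)\,n^{O(w)}$ a feasible graph that is no heavier than
any feasible graph $G$ for which $G\cup\Pi(X)$ has treewidth at most $w$. Here $f$ is a computable function.
\end{lemma}
\begin{proof}
A \emph{state} is a pair $(\beta,I)$, where $\beta\subseteq X$ has at most $w+1$ points and $I$ is a union
of components of $\Pi(X)-\beta$. There are at most $2^{w+2}(n+1)^{w+1}$ states. A \emph{partial solution}
for $(\beta,I)$ is a graph on $I\cup\beta$ in which every edge has an end in $I$.

The \emph{profile} of a partial solution has an entry for each partition $(A_0,Z_0,B_0)$ of $\beta$ and all
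$a,b\in\{0,\ldots,k\}$. Consider the extensions $(A,Z,B)$ to $I\cup\beta$ in which $A\cap I$ contains a
point of requirement at least $a$, and $B\cap I$ contains a point of requirement at least $b$. For $a=0$ or
$b=0$ the corresponding condition is dropped. The entry is the minimum of $k$ and of $|Z\cap I|+e(A,B)$
over these extensions. The number of possible profiles of a state depends only on $k$ and $w$. A partial
solution for $(\emptyset,X)$ is feasible if and only if, for every $1\le q\le k$, its entry with $a=b=q$ is
at least $q$.

Starting from $(\emptyset,\emptyset)$, we build partial solutions by three operations. Each is allowed
whenever its result belongs to a state.
\begin{itemize}
\item \emph{Introduce.} Add to $\beta$ a point outside $I\cup\beta$.
\item \emph{Forget.} Choose $v\in\beta$, add any set of edges from $v$ to other points of $\beta$, and move
$v$ from $\beta$ to $I$.
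\item \emph{Join.} Take the union of partial solutions for $(\beta,I_1)$ and $(\beta,I_2)$, where $I_1$
and $I_2$ are disjoint and nonempty.
\end{itemize}
These operations create no parallel edges. The new profile is determined by the old ones and by the choices
made. For an introduce, the new point has no effect on any entry. For a forget, minimize over the three
placements of $v$, add the contribution of $v$ and the new edges, and let $v$ fulfill the condition on $a$
or $b$ if it can. For a join, add the two entries, and minimize over which part fulfills each condition.
We process the states by increasing $|I|$, and then by increasing $|\beta|$. For each state and profile we
keep a lightest partial solution found. We return the lightest feasible one for $(\emptyset,X)$.

Let $G$ be as in the statement. Take a nice tree decomposition of $G\cup\Pi(X)$ of width at most $w$ with
empty root and leaf bags \cite[Chapter 7]{CFK15}. For a node with bag $\beta$, let $I$ be the set of points
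forgotten at or below it. All neighbors of $I$ in $G\cup\Pi(X)$ lie in $I\cup\beta$, so $(\beta,I)$ is a
state. The edges of $G$ with an end in $I$ form a partial solution, and it arises from those of the
children by one of the three operations, or is equal to one of them. By induction, the table holds a
partial solution with the same state and profile that is no heavier. At the root this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
While the current instance is not $Q$-sparse, split it, set $r_\rin$ aside, and continue with $r_\rout$. By
Lemma \ref{split}(1) this ends after at most $n$ steps, with $2Q'$-sparse instances $r_1,\ldots,r_m$.
Summing Lemma \ref{split}(3) and using (\ref{star}) gives
\[
\sum_i\opt^*(r_i)\le\frac{\opt^*(r)}{1-\eps}\le\frac{1+\eps}{1-\eps}\,\opt(r).
\]
For each $r_i$ we compute the order $\prec$ and apply Lemma \ref{dp}. By Theorem \ref{tw} we get a feasible
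graph of weight at most $\opt^*(r_i)$. (For an instance with one terminal we take the empty graph.) The union
of these graphs is feasible for $r$ by Lemma \ref{split}(2). All steps are deterministic and take polynomial
time. Rescaling $\eps$ completes the proof.
\end{proof}

\begin{corollary}\label{multi}
Theorem \ref{main} also holds when the paths need only be edge-disjoint and parallel edges may be bought.
\end{corollary}
\begin{proof}
Put $m=kn+k$. Replace each point $v$ by copies $(v,1),\ldots,(v,m)$ with requirement $r(v)$, and let the
distance from $(u,i)$ to $(v,j)$ be $\delta(u,v)+\gamma|i-j|$. The new metric has doubling dimension
$O(d+1)$. Any feasible graph on the copies projects to a feasible multigraph that is no heavier.

Conversely, an optimal multigraph uses each pair at most $k$ times, so its degrees are less than $m$. Give
every end of an edge its own copy, and put a patch on the copies of each point. Removing one element now
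destroys at most one edge of the multigraph, so the resulting graph is feasible. Its weight exceeds that of
the multigraph by $\gamma\cdot\mathrm{poly}(k,n)$. Choose $\gamma$ so that this is at most $\eps$ times the
smallest distance in $X$, and apply Theorem \ref{main}.
\end{proof}

\end{document}
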